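\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks,citecolor=red]{hyperref}

\def\bR{{\mathbb R}}
\def\bS{{\mathbb S}}
\def\cA{{\mathscr A}}
\def\cB{{\mathscr B}}
\def\cC{{\mathscr C}}
\def\cF{{\mathscr F}}
\def\cH{{\mathscr H}}
\def\cQ{{\mathscr Q}}
\def\cS{{\mathscr S}}
\def\ve{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vis}{Vis}
\DeclareMathOperator{\cost}{cost}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmi}{Theorem I}
\newtheorem*{thmii}{Theorem II}
\numberwithin{equation}{section}

\begin{document}

\title{Visible parts, self-similar sets, and continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

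\begin{abstract}
The visibility conjecture predicted that, from almost every direction, the visible part of a compact set $K\subseteq\bR^{d+1}$ has Hausdorff dimension $\min\{d,\dim K\}$. Orponen has recently shown that this fails in general. We prove that it holds for every planar self-similar set with the weak separation condition, with no assumption on its rotations or projections. The same is true in $\bR^{d+1}$ if the rotations have subexponential growth, and we bound the dimension of the exceptional directions.

We also show that connectedness and Ahlfors regularity do not suffice: for each $s\in(1,2]$ there is an $s$-Ahlfors regular planar continuum all of whose visible parts have dimension greater than $1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Orp26}, Orponen constructs a compact planar set whose visible part has dimension $3/2$ in every direction. Here, dimension means Hausdorff dimension, and the {\it visible part} of a compact set $K\subseteq\bR^{d+1}$ in the direction $\theta\in\bS^d$ is
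\[
\Vis_\theta(K)=\{x\in K: x+u\theta\notin K\mbox{ for all }u>0\}.
\]
This set has the same projection as $K$ onto $\theta^\perp$, so the Marstrand--Mattila theorem \cite[Chapter 9]{Mat95} gives $\dim\Vis_\theta(K)\geq\min\{d,\dim K\}$ for almost every $\theta$. The {\it visibility conjecture}, which Orponen's example refutes, was that equality holds almost everywhere; see \cite{JJMO03} and \cite[Problem 11]{Mat04}. Much of the work on the conjecture has concerned three special classes: self-similar sets, Ahlfors regular sets, and planar continua. As far as we know, it has remained open in each of them.

\begin{definition}\label{d:ss}
Let $K\subseteq\bR^{d+1}$ be the attractor of finitely many contracting similarities. Let $\cS$ be the set of their compositions, including the identity, and for $f\in\cS$ let $r_f$ be its ratio and $O_f$ its orthogonal part. Let $\Lambda_k$ be the set of maps obtained by composing generators, each new one on the right, until the ratio is first at most $2^{-k}$. We say $K$ has the {\it weak separation condition} if
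\begin{equation}\label{e:wsc}
\sup_{k\geq0}\ \sup_{x}\ \#\{f\in\Lambda_k: f(K)\cap B(x,2^{-k})\neq\emptyset\}<\infty,
\end{equation}
and that it has {\it few rotations} if $\#\{O_f: f\in\cS,\ r_f>2^{-k}\}=2^{o(k)}$.
\end{definition}

The open set condition implies \eqref{e:wsc}; see \cite{Zer96}, which also gives several equivalent formulations. Under these hypotheses the conjecture is true, in a stronger form.

\begin{thmi}
Let $K\subseteq\bR^{d+1}$ be a self-similar set with the weak separation condition and few rotations. Then for each $\sigma\in(d-1,d]$,
\[
\dim\Vis_\theta(K)\leq 2d-\sigma\quad\mbox{for $\cH^\sigma$-almost every }\theta\in\bS^d.
\]
In particular, $\dim\Vis_\theta(K)=\min\{d,\dim K\}$ for almost every $\theta\in\bS^d$.
\end{thmi}

We do not know if weak separation can be dropped, or if rotation groups of exponential growth can be allowed when $d\geq2$. In the plane, the second hypothesis is automatic.

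\begin{corollary}\label{c:plane}
If $K\subseteq\bR^2$ is self-similar and has the weak separation condition, then $\dim\Vis_\theta(K)=\min\{1,\dim K\}$ for almost every $\theta$, and
\[
\dim\{\theta\in\bS^1:\dim\Vis_\theta(K)>t\}\leq 2-t\quad\mbox{for }1\leq t<2.
\]
\end{corollary}

Indeed, a map with $r_f>2^{-k}$ is a word of length $O(k)$ in the generators. The orthogonal group of the plane has an abelian subgroup of index two, so such words have only polynomially many orthogonal parts, and Theorem I applies with $\sigma=2-t$.

The closest earlier results assume that the projections of $K$ are simple. Falconer and Fraser \cite{FF13} proved the conjecture for planar self-similar sets with the convex open set condition whose projections are all intervals. J\"arvenp\"a\"a, J\"arvenp\"a\"a, Suomala and Wu \cite{JJSW22} obtained dimension one for planar sets with weak separation and a finite rotation group, in those directions where the projection is a finite or countable union of intervals. See also \cite{Ros21} for self-affine sets and \cite{AJJRS12} for fractal percolation. Without such assumptions, the best estimate we know of for self-similar sets of dimension $s>d$, apart from those valid for all compact sets, is D\k{a}browski's bound $s-0.18(s-d)$ for Ahlfors regular sets \cite{Dab24}. Theorem I does not even require the projections to have interior points.\\

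We now turn to the other two classes.

\begin{definition}
A compact set $K$ is {\it $s$-Ahlfors regular} if $\cH^s(K\cap B(x,r))$ is comparable to $r^s$, uniformly over $x\in K$ and $0<r\leq 1$. A {\it continuum} is a compact connected set.
\end{definition}

In \cite{JJMO03} it is shown that all visible parts of a quasicircle have dimension one. For planar continua of dimension greater than one, O'Neil \cite{ONe07} showed that the part visible from almost every point has smaller dimension than the continuum, and \cite{Dab24} gives the dimension drop quoted above for regular sets. It turns out that the dimension need not drop to one, even if both conditions are imposed.

\begin{thmii}
For each $s\in(1,2]$ there are $\gamma>0$ and an $s$-Ahlfors regular continuum $K\subseteq\bR^2$ such that $\dim\Vis_\theta(K)\geq1+\gamma$ for every $\theta\in\bS^1$.
\end{thmii}

The proof does not use \cite{Orp26}, and our $\gamma$ is very small. We start from a connected polygonal set with a long accessible part, in the spirit of Nikodym \cite{Nik27}, and iterate it by affine maps. Self-affine iteration of a finite configuration of points and lines was used for a different purpose by Logunov and Zakharov \cite{LZ25}.\\

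The proof of Theorem I shares the idea of blocking rays with Azzam's construction of cones in corkscrew domains \cite{Azz18}. He starts with visible sets that vary with the direction, and integrates over pairs of points and directions to obtain one set whose points are seen from many directions. He then observes that a corkscrew ball in the way would block some of those directions. For us the obstacles are small copies of $K$. One copy need not block any open set of lines, but a long stack of them blocks nearly all lines that run along it. Lemma \ref{l:block} quantifies this, using Fourier estimates of the kind introduced to the visibility problem in \cite{Orp23} and developed in \cite{Dab24}. The lemma gives only a partial gain, and only for a family of copies that does not depend on the direction. The main point is that self-similarity lets us return to such a family again and again. If we compose $N-1$ efficient covers of visible parts, then either one step is unusually deep, which is already a gain, or the composition serves a whole cap of directions. Few caps are needed to cover the sphere, so we may merge their families and block again.

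\section{Preliminaries}

Balls $B(x,r)$ are closed, $\pi_\theta$ is the orthogonal projection onto $\theta^\perp$, and $\|\nu\|$ is the total mass of a measure $\nu$. In this section and the next we fix
\[
\sigma\in(d-1,d]\quad\mbox{and}\quad t>2d-\sigma,
\]
and $a\lesssim b$ means $a\leq Cb$ with $C$ depending only on $d,\sigma,t$ and the similarities. A {\it Frostman measure} is a Borel measure $\lambda$ on $\bS^d$ with $\lambda(B(\theta,r))\leq r^\sigma$ for all $\theta$ and $r$. By Frostman's lemma \cite[Theorem 8.8]{Mat95}, the Hausdorff content of an open set $U\subseteq\bS^d$ satisfies
\begin{equation}\label{e:frostman}
\cH^\sigma_\infty(U)\lesssim\sup\{\lambda(U):\lambda\mbox{ is a Frostman measure}\}.
\end{equation}

Fix a nonnegative $\phi\in C_c^\infty(\bR^{d+1})$ with $\phi\geq1$ on $B(0,4)$, and put $\phi_\rho=\rho^{-d-1}\phi(\cdot/\rho)$. For a finite measure $\nu$ with compact support, set
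\[
P_\rho\nu(x,\theta)=\int_\bR(\nu*\phi_\rho)(x+u\theta)\,du,\qquad D_\rho\nu=P_{\rho/2}\nu-P_\rho\nu.
\]
Then
\begin{equation}\label{e:P}
\rho^{-d}\nu(\{z:\dist(z,x+\bR\theta)\leq3\rho\})\lesssim P_\rho\nu(x,\theta)\lesssim\rho^{-d}\|\nu\|.
\end{equation}
If the line $x+\bR\theta$ misses the support of $\nu$, then $P_\rho\nu(x,\theta)=0$ for all small $\rho$.

Our first lemma is a maximal version of the projection estimates of Falconer \cite{Fal82} and Peres and Schlag \cite{PS00}.

\begin{lemma}\label{l:xray}
Let $0<\rho\leq R\leq1$ and let $\nu$ be supported in a ball $B$ of radius $R$. For $y\in\theta^\perp$, set
\[
D^*_\rho\nu(y,\theta)=\sup\{|D_\rho\nu(x,\theta')|: x\in B,\ |\pi_\theta x-y|\leq\rho,\ |\theta'-\theta|\leq\rho\},
\]
where $\sup\emptyset=0$. Then for every Frostman measure $\lambda$,
\[
\int\!\!\int_{\theta^\perp}D^*_\rho\nu(y,\theta)^2\,dy\,d\lambda(\theta)\lesssim R^{d-\sigma}\rho^{\sigma-2d}\,\|\nu\|\sup_x\nu(B(x,\rho)).
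\]
\end{lemma}

\begin{proof}
By translating and scaling we may assume $B=B(0,1)$; this replaces $\rho$ by $\rho/R$ and only enlarges the range of $\theta'$. Let $\beta=\sigma-d+1\in(0,1]$. We claim that for smooth $h$ supported in a fixed ball,
\begin{equation}\label{e:sob}
\int\!\!\int_{\theta^\perp}\Big|\int_\bR h(y+u\theta)\,du\Big|^2dy\,d\lambda(\theta)\lesssim\int\frac{|\hat h(\xi)|^2}{(1+|\xi|)^{\beta}}\,d\xi=\|h\|_{H^{-\beta/2}}^2.
\end{equation}
By Plancherel's theorem, the integral over $\theta^\perp$ equals $\int_{\theta^\perp}|\hat h|^2$. Writing $h=\chi h$ for a fixed cutoff $\chi$, we have $|\hat h|^2\lesssim|\hat h|^2*|\hat\chi|$, so
\[
\int_{\theta^\perp}|\hat h|^2\lesssim\int|\hat h(\xi)|^2(1+|\xi\cdot\theta|)^{-2}d\xi.
\]
For $b\leq1$, the set $\{\theta:|\xi\cdot\theta|\leq b|\xi|\}$ is covered by $\lesssim b^{1-d}$ balls of radius $b$, so its $\lambda$-measure is $\lesssim b^\beta$. Hence $\int(1+|\xi\cdot\theta|)^{-2}d\lambda(\theta)\lesssim(1+|\xi|)^{-\beta}$, which proves \eqref{e:sob}.

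Now let $h=\nu*(\phi_{\rho/2}-\phi_\rho)$. Parametrize rigid motions by $T_vz=e^Az+b$, where $A$ is antisymmetric and $v=(A,b)\in\bR^p$, $p=p(d)$. Each line in the definition of $D_\rho^*\nu(y,\theta)$ has the form $T_v(y+\bR\theta)$ with $|v|\leq C\rho$. The Sobolev inequality in the variable $v$ therefore gives
\[
D^*_\rho\nu(y,\theta)^2\lesssim\sum_{|j|\leq p}\rho^{2|j|-p}\int_{|v|\leq C\rho}\Big|\int_\bR\partial_v^j(h\circ T_v)(y+u\theta)\,du\Big|^2dv.
\]
The function $\partial_v^j(h\circ T_v)$ is supported in a fixed ball. It is a sum of derivatives of $h$ of order at most $|j|$, composed with $T_v$ and multiplied by polynomials with bounded coefficients, so its $H^{-\beta/2}$ norm is $\lesssim\|h\|_{H^{|j|-\beta/2}}$. By \eqref{e:sob}, the integral we wish to bound is at most a constant times
\[
\int|\hat h(\xi)|^2\frac{(1+\rho|\xi|)^{2p}}{|\xi|^\beta}\,d\xi
\lesssim\rho^\beta\int\frac{|\hat\nu(\xi)|^2\,d\xi}{(1+\rho^2|\xi|^2)^{d+1}}.
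\]
Here we used that $\phi_{\rho/2}-\phi_\rho$ has mean zero, so that $|\hat h(\xi)|$ is at most $\rho|\xi||\hat\nu(\xi)|$ times a rapidly decreasing function of $\rho|\xi|$. Finally, $(1+|\xi|^2)^{-d-1}$ is the Fourier transform of a bounded function with exponential decay. Thus the right side is $\lesssim\rho^{\beta-d-1}\|\nu\|\sup_x\nu(B(x,\rho))$, and $\beta-d-1=\sigma-2d$.
\end{proof}

From here until the end of Section \ref{s:I}, $K\subseteq B(0,1/2)$ is as in Theorem I, $s=\dim K$, and $V_\theta=\Vis_\theta(K)$. We may assume $s>d$, as otherwise the upper bound in Theorem I is trivial. A self-similar set with the weak separation condition that is not contained in a hyperplane is Ahlfors regular \cite[Theorem 2.1]{FHOR15}. Hence $\mu=\cH^s|_K$ gives mass comparable to $r^s$ to each ball of radius $r\leq1$ centered on $K$. Note also that the sets $f(K)$, $f\in\Lambda_k$, cover $K$, and that their ratios are comparable to $2^{-k}$.

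We will cover $V_\theta$ by copies of $K$, and charge each direction for the copies used by its neighbors as well as its own.

\begin{definition}
A {\it system} $\cC$ on $G\subseteq\bS^d$ assigns a set $\cC(\theta)\subseteq\cS$ to each $\theta\in G$. We say $\cC(\theta)$ {\it covers} $E$ if $E\subseteq\bigcup_{f\in\cC(\theta)}f(K)$. Set
\[
\cC^*(\theta)=\{f: f\in\cC(\theta')\mbox{ for some $\theta'\in G$ with }|\theta'-\theta|<r_f\}
\]
and
\[
\cost_\cC(\theta)=\sum_{f\in\cC^*(\theta)}r_f^t.
\]
\end{definition}

For each $f$ the set $\{\theta:f\in\cC^*(\theta)\}$ is open, so the cost of any system is lower semicontinuous. The next lemma takes a fixed family of cost about $A^3$ and covers its visible points at an average cost of about $A^2$.

\begin{lemma}\label{l:block}
Let $k\geq1$, $\delta=2^{-k}$, $A\geq1$, and let $W\subseteq\Lambda_k$ satisfy $\#W\leq A^3\delta^{-t}$. There is a system $\cC$ on $\bS^d$, consisting of maps of ratio at most $\delta$, such that $\cC(\theta)$ covers $V_\theta\cap\bigcup_{f\in W}f(K)$ for every $\theta$, and
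\[
\int\cost_\cC\,d\lambda\lesssim k^3A^2\quad\mbox{for every Frostman measure }\lambda.
\]
\end{lemma}

\begin{proof}
Let $M=A^2\delta^{d-t}\geq1$ and $\rho_n=2^{-n}\delta$. For $f\in W$, let $\nu_f$ be $\delta^d$ times the image of $\mu$ under $f$. Let $\cQ$ be the family of half-open dyadic cubes with sidelength in $[\delta,1]$, and for $Q\in\cQ$ let $\nu_Q=\sum_{f\in W}\nu_f|_Q$. By regularity and \eqref{e:wsc},
\begin{equation}\label{e:mass}
\nu_f(B(x,\rho_n))+\nu_Q(B(x,\rho_n))\lesssim\delta^d2^{-ns},\qquad\sum_{Q\in\cQ}\|\nu_Q\|\lesssim k\delta^d\,\#W.
\end{equation}
Put $C_1=10(d+1)$. Let $F(x,\theta)$ be the number of $f\in W$ for which $f(K)$ comes within $2\delta$ of the half-line $\{x+u\theta:u\geq C_1\delta\}$. These are the obstacles in front of $x$.

We claim there is $c>0$ such that, whenever $x\in V_\theta$, there is $n\geq0$ with
\begin{equation}\label{e:drop}
|D_{\rho_n}\nu_Q(x,\theta)|\geq\frac{c\,F(x,\theta)}{k(n+1)^2}\quad\mbox{for some }Q\in\cQ.
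\end{equation}
Each point $z$ of an obstacle is within $3\delta$ of $x+\bR\theta$, and $u=(z-x)\cdot\theta$ lies in $[(C_1-3)\delta,1]$. Take the dyadic cube containing $z$ with diameter in $(u/4,u/2]$. It belongs to $\cQ$, and its closure lies in the half-space $\{z':(z'-x)\cdot\theta>0\}$. Boundedly many cubes of each size arise in this way, so by \eqref{e:P} one of them satisfies $P_\delta\nu_Q(x,\theta)\gtrsim F(x,\theta)/k$. Since $x$ is visible, $x+\bR\theta$ misses the support of $\nu_Q$, and so $P_{\rho_n}\nu_Q(x,\theta)=0$ for large $n$. The claim follows by telescoping.

We now define $\cC(\theta)$. Consider each $f\in W$ and each $x\in V_\theta\cap f(K)$. If $F(x,\theta)\leq M$, set $n=0$. Otherwise, let $n\geq0$ be the first integer for which either \eqref{e:drop} holds or
\begin{equation}\label{e:heavy}
|D_{\rho_n}\nu_f(x,\theta)|>A.
\end{equation}
Choose $g\in\Lambda_n$ with $x\in fg(K)$, and put $fg$ in $\cC(\theta)$. We call $(x,\theta,f,g)$ a {\it choice of depth $n$}. Clearly $r_{fg}\leq\rho_n$, and $\cC(\theta)$ covers the required set.

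Fix $\theta$. Each member of $\cC^*(\theta)$ comes from a choice $(x,\theta',f,g)$ of some depth $n$ with $|\theta'-\theta|<\rho_n$. Partition $\theta^\perp$ into cubes of diameter $\rho_n$, which we call {\it cells}, and say that such a choice {\it lies over} the cell containing $\pi_\theta x$. We need two estimates for the choices of depth $n$ lying over one cell.

\begin{enumerate}[(i)]
\item For $L\geq1$, those with $F(x,\theta')\leq L$ involve $\lesssim L$ maps $f$.
\item Those with a given $f$ involve $\lesssim(n+1)A2^{n(s-d)}$ maps $g$.
\end{enumerate}

For (i), keep one choice for each $f$, and let $(x,\theta',f,g)$ be the one that minimizes $x\cdot\theta$. The point $x'$ of any other choice is within $2\delta$ of $x+u\theta'$, where $u=(x'-x)\cdot\theta\in[0,1]$. If $u\geq C_1\delta$, its map is counted by $F(x,\theta')$. If not, then $|x'-x|\lesssim\delta$, and by \eqref{e:wsc} this happens for boundedly many maps.

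For (ii), keep one choice for each $g$, and let $(x,\theta',f,g)$ be any of them. Since \eqref{e:heavy} fails at all smaller depths, $P_{\rho_n}\nu_f(x,\theta')\lesssim(n+1)A$. The balls of radius $\rho_n$ about the points of our choices lie within $3\rho_n$ of $x+\bR\theta'$. They have bounded overlap by \eqref{e:wsc}, and each has $\nu_f$-measure $\gtrsim\delta^d2^{-ns}$. Now (ii) follows from \eqref{e:P}.

We split the cost into three parts. First, there are $\lesssim\delta^{-d}$ relevant cells at depth $0$, so by (i) the choices with $F\leq M$ contribute $\lesssim M\delta^{t-d}=A^2$.

Second, consider the choices of depth $n$ that satisfy \eqref{e:heavy} for a given $f$. We have $D^*_{\rho_n}\nu_f(\cdot,\theta)>A$ throughout any cell they lie over. By Chebyshev's inequality, \eqref{e:mass}, and Lemma \ref{l:xray} with $R=\delta$, the $\lambda$-integral of the number of these cells is
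\[
\lesssim\rho_n^{-d}A^{-2}\cdot\delta^{d-\sigma}\rho_n^{\sigma-2d}\cdot\delta^{2d}2^{-ns}=A^{-2}2^{n(3d-\sigma-s)}.
\]
Multiply by the bound in (ii), by $\rho_n^t$, and by $\#W$, and sum over $n$. These choices contribute to $\int\cost_\cC\,d\lambda$ at most a constant times
\[
A^2\sum_{n\geq0}(n+1)2^{-n(t-2d+\sigma)}\lesssim A^2.
\]

Third, consider the choices of depth $n$ that satisfy \eqref{e:drop} and have $L<F\leq2L$, where $L\in\{M,2M,4M,\dots\}$. Throughout any cell they lie over,
\[
\sum_{Q\in\cQ}D^*_{\rho_n}\nu_Q(\cdot,\theta)^2\gtrsim\frac{L^2}{k^2(n+1)^4}.
\]
By \eqref{e:mass} and Lemma \ref{l:xray} with $B=B(0,1)$, the $\lambda$-integral of the number of these cells is
\begin{multline*}
\lesssim\rho_n^{-d}\,\frac{k^2(n+1)^4}{L^2}\cdot\rho_n^{\sigma-2d}\cdot k\delta^{2d}2^{-ns}\,\#W\\
=\frac{k^3(n+1)^4}{L^2}\,\delta^{\sigma-d}2^{n(3d-\sigma-s)}\,\#W.
\end{multline*}
Multiply by the bounds in (i) and (ii) and by $\rho_n^t$, and sum over $L$ and $n$. The contribution is at most a constant times
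\[
\frac{k^3A^4\delta^{\sigma-d}}{M}\sum_{n\geq0}(n+1)^52^{-n(t-2d+\sigma)}\lesssim k^3A^2\delta^{t-2d+\sigma}\leq k^3A^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem I}\label{s:I}

\begin{definition}\label{d:att}
A number $\alpha>0$ is {\it attainable} if there is $\gamma>0$ such that, for every large $k$, there are a set $G_k\subseteq\bS^d$ and a system $\cC_k$ on $G_k$ with the following properties:
\begin{enumerate}
\item $\cH^\sigma_\infty(\bS^d\setminus G_k)\leq2^{-\gamma k}$;
\item for $\theta\in G_k$, the family $\cC_k(\theta)$ covers $V_\theta$ and its maps have ratio at most $2^{-k}$;
\item $\cost_{\cC_k}(\theta)\leq2^{\alpha k}$ for $\theta\in G_k$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:improve}
If $\alpha$ is attainable and $N\geq2$ is an integer, then every
\[
\alpha'>\max\Big\{\Big(1-\frac1N\Big)\alpha,\ \frac23\Big(\alpha+\frac{s+2d}{N}\Big)\Big\}
\]
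is attainable.
\end{lemma}

Let us first see how this implies Theorem I. Since $\#\Lambda_k\lesssim2^{sk}$, the constant systems $\cC_k(\theta)=\Lambda_k$ show that $s$ is attainable. Let $\alpha_0$ be the infimum of the attainable numbers. If $\alpha_0>0$, we can fix $N$ so large that the maximum in Lemma \ref{l:improve} is less than $\alpha_0$ when $\alpha=\alpha_0$. It remains so for attainable $\alpha$ close to $\alpha_0$, which is a contradiction. Thus every $\alpha>0$ is attainable.

Fix $\alpha>0$. By (1), the directions that lie outside infinitely many of the sets $G_k$ have zero $\cH^\sigma_\infty$-content, and hence zero $\cH^\sigma$-measure. For any other $\theta$ and all large $k$, the family $\cC_k(\theta)$ covers $V_\theta$ and
\[
\sum_{f\in\cC_k(\theta)}r_f^{t+2\alpha}\leq2^{-2\alpha k}\cost_{\cC_k}(\theta)\leq2^{-\alpha k}.
\]
Therefore $\dim V_\theta\leq t+2\alpha$. Letting $\alpha\downarrow0$ and $t\downarrow2d-\sigma$ along sequences gives the first assertion of the theorem. The second follows from the case $\sigma=d$ and the lower bound recalled in the introduction.

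\begin{proof}[Proof of Lemma \ref{l:improve}]
Constants may now depend on $\alpha$ and $N$. As in \cite{FF13,JJSW22}, we use that a visible point of $K$ is also visible in each copy containing it:
\begin{equation}\label{e:inv}
V_\theta\cap g(K)\subseteq g\big(V_{O_g^{-1}\theta}\big)\quad\mbox{for }g\in\cS.
\end{equation}
Let $k$ be large and $m=\lceil k/N\rceil$, and let $\gamma$, $G_m$ and $\cC_m$ be given by the attainability of $\alpha$. Set
\[
G=\{\theta: O_g^{-1}\theta\in G_m\mbox{ for all $g\in\cS$ with }r_g>2^{-k}\}.
\]
Since $K$ has few rotations,
\begin{equation}\label{e:G}
\cH^\sigma_\infty(\bS^d\setminus G)\leq2^{o(k)-\gamma k/N}.
\end{equation}

For $\theta\in G$, a {\it $\theta$-chain} is a sequence $f_1,\dots,f_p$, with $1\leq p\leq N-1$, whose partial products $g_0=\mathrm{id}$, $g_i=f_1\cdots f_i$ satisfy
\[
r_{g_{i-1}}>2^{-k}\quad\mbox{and}\quad f_i\in\cC_m(O_{g_{i-1}}^{-1}\theta)\quad\mbox{for }1\leq i\leq p.
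\]
A {\it weak $\theta$-chain} is defined in the same way with $\cC_m^*$ in place of $\cC_m$. Summing over $f_p$, then over $f_{p-1}$, and so on, we obtain
\begin{equation}\label{e:chains}
\sum_{\text{weak $\theta$-chains}}r_{g_p}^t\leq\sum_{p=1}^{N-1}2^{\alpha mp}\lesssim2^{(1-1/N)\alpha k}.
\end{equation}
Orthogonal maps preserve distances on the sphere, so for $\theta,\theta'\in G$,
\begin{equation}\label{e:near}
\mbox{a $\theta'$-chain with $\min_i r_{f_i}>|\theta-\theta'|$ is a weak $\theta$-chain.}
\end{equation}

Call a chain {\it deep} if $r_{g_p}\leq2^{-k}$, and {\it shallow} if $p=N-1$ and $r_{g_p}>2^{-k}$. By repeated use of \eqref{e:inv}, the products $g_p$ of the deep and shallow $\theta$-chains together cover $V_\theta$. Let $\cA(\theta)$ consist of the products of the deep $\theta$-chains. This defines a system on $G$. Since $r_{g_p}\leq\min_ir_{f_i}$, \eqref{e:near} and \eqref{e:chains} give
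\begin{equation}\label{e:deep}
\cost_\cA(\theta)\lesssim2^{(1-1/N)\alpha k}\quad\mbox{for }\theta\in G.
\end{equation}

Now let $U$ be the set of products of all shallow $\theta$-chains, for {\it all} $\theta\in G$. Every factor of a chain has ratio at most $2^{-m}$, so every factor of a shallow chain has ratio greater than $2^{-k+(N-2)m}\geq2^{-2m}$. Take a maximal $2^{-2m}$-separated set $\Theta\subseteq G$, so that $\#\Theta\lesssim2^{2dm}$. By \eqref{e:near}, each member of $U$ is the product of a weak $\theta$-chain for some $\theta\in\Theta$. Its ratio exceeds $2^{-k}$, so \eqref{e:chains} implies
\[
\#U\lesssim2^{2dm}2^{\alpha k}2^{tk}.
\]
Let $W$ be the set of $f\in\Lambda_k$ such that $f(K)$ meets $g(K)$ for some $g\in U$. Then $W$ covers each of these sets $g(K)$. Each has diameter at most $2^{-(N-1)m}\leq2^{m-k}$, so by regularity and \eqref{e:wsc} it meets $f(K)$ for $\lesssim2^{sm}$ maps $f\in\Lambda_k$. Hence $\#W\leq A^32^{tk}$ for some $A\geq1$ with
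\[
A^3\lesssim2^{(\alpha+(s+2d)/N)k}.
\]

The family $W$ does not depend on the direction, so Lemma \ref{l:block} applies to it and gives a system $\cB$. The set $Z=\{\theta:\cost_\cB(\theta)>2^{\alpha'k-1}\}$ is open, and by Chebyshev's inequality and \eqref{e:frostman},
\[
\cH^\sigma_\infty(Z)\lesssim k^3A^22^{-\alpha'k}.
\]
This decays exponentially in $k$ by the choice of $\alpha'$. Together with \eqref{e:G} and \eqref{e:deep}, it shows that for large $k$ the system $\theta\mapsto\cA(\theta)\cup\cB(\theta)$ on $G\setminus Z$ satisfies Definition \ref{d:att} for $\alpha'$.
\end{proof}

\section{Proof of Theorem II}

In this section we describe a direction $(a,1)$ by the number $a$. For a set $J\subseteq\bR^2$ and an interval $I$, let
\[
\Gamma(J,I)=\{z+u(a,1): z\in J,\ a\in I,\ u>0\}.
\]
If $J$ and $I$ are compact, the closure of this set is $J\cup\Gamma(J,I)$. A {\it polygonal set} is a finite union of closed segments.

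\begin{lemma}\label{l:posts}
For every $L>0$ there are a connected polygonal set $E\subseteq(-1,1)\times[0,1)$ containing $0$, finitely many disjoint closed horizontal segments $J_i\subseteq E$ of total length at least $L$, and nondegenerate closed intervals $I_i\subseteq[-1,1]$, such that $\Gamma(J_i,I_i)\cap E=\emptyset$ for each $i$.
\end{lemma}

The proof is given at the end of the section. We use the lemma with $L=4500$, and call the $J_i$ {\it faces}. Let $a_i$ be the center of $I_i$, and fix $\kappa\in(0,1/2)$ with $[a_i-\kappa,a_i+\kappa]\subseteq I_i$ for all $i$. We call $a_i$ the {\it direction} of $J_i$ and $\Gamma(J_i,[a_i-\kappa,a_i+\kappa])$ its {\it cone}.

\medskip\noindent{\it The affine maps.}
On a face with left endpoint $z$, length $b$ and direction $a$, add the {\it ramp}
\[
z_\tau=z+\tau(1,0)+\ve\tau(a,1),\qquad0\leq\tau\leq b.
\]
Apart from its endpoints, the ramp lies in the interior of the cone of its face. Each face is disjoint from the closures of the other cones. We fix $\ve\in(0,1/10)$ so small that the same holds for the ramps, and that they stay in $(-1,1)\times[0,1)$.

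Next, take the images of this configuration under the maps
\[
(x,y)\mapsto\frac{\kappa}{50}(x+m\kappa y+20m,\ y),\qquad m\in\mathbb Z,\ |m|\leq2/\kappa.
\]
Before the scaling by $\kappa/50$, the $m$th copy lies in $\{|x-20m|\leq3\}$, and up to height $1$ its cones lie in $\{|x-20m|\leq6\}$. So no copy meets the closure of a cone of another. Let $T$ be the union of the copies with $[-1,1]\times\{0\}$ and $\{0\}\times[-1,0]$. This is a connected polygonal subset of $R=[-1,1]^2$. Its faces have directions $a_i+m\kappa\in[-3,3]$, and the cone of a face meets $T$ only in the ramp of that face.

Let $w>0$ be small and $h=w/\kappa$. For each ramp in $T$, and each integer multiple $\tau$ of $10w$ in $[b/4,3b/4]$, define
\[
f(x,y)=z_\tau+(wx,0)+h(y+1)(a,1),
\]
where $b$ and $a=a_f$ are now the length and direction of the face in $T$. Let $\cF$ be the set of these maps. Note that $f(0,-1)\in T$, and that $f$ sends the direction $a'$ to $a_f+\kappa a'$. Put
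\[
R^+=[-1,1]\times[0,1],\qquad X=\{(x,y):y\geq0,\ |x|\leq1+y\},
\]
so that $X=R^+\cup\Gamma(R^+,[-1,1])$. For all small $w$ we have the following.

\begin{enumerate}[(a)]
\item The sets $f(R)$, $f\in\cF$, are disjoint, are contained in $R^+$, and lie below the highest point of $T$.
\item $f(X)$ is disjoint from $T$, and from $f'(R)$ for all $f'\in\cF\setminus\{f\}$.
\item For each $a\in[-1,1]$, at least $2/h$ maps $f\in\cF$ satisfy $|a-a_f|\leq\kappa$.
\item A horizontal strip of height $2h$ meets at most $C_2$ of the sets $f(R)$, where $C_2$ does not depend on $w$.
\end{enumerate}

Indeed, $f(R)$ has diameter $O(h)$ and meets the middle half of its ramp. So for small $w$ it lies in the cone of its face, and hence so does $f(X)$. This gives (a) and (b), except where they concern the ramp of $f$ and the other maps on it. Under $f^{-1}$, that ramp goes into the line $y=-1+\ve\kappa x$, and the other sets $f'(R)$ on it go to translates $R+j(10,10\ve\kappa)$ with $j\in\mathbb Z\setminus\{0\}$. The line misses $X$, and the translates miss $R\cup X$.

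For (c), for each $i$ there is $|m|\leq2/\kappa$ with $|a-a_i-m\kappa|\leq\kappa$. The corresponding faces have total length at least $\kappa L/50$. A face of length $b$ carries at least $b/(30w)$ maps, so we obtain at least $\kappa L/(1500w)=3/h$ maps. Finally, (d) holds because consecutive points $z_\tau$ on a ramp differ in height by $10\ve\kappa h$.

Fix $w$ so small that, in addition, $h<1$ and
\begin{equation}\label{e:w}
C_2w^{s-1}\leq\tfrac12,\qquad C_2^{\log\kappa/\log h}\leq\sqrt2.
\end{equation}
Implicit constants may depend on all of the choices above, but not on the generation.

A composition $g$ of $j$ maps from $\cF$ has linear part
\[
(x,y)\mapsto(w^jx+a_gh^jy,\ h^jy),\qquad|a_g|\leq6.
\]
We call $g(R)$ a {\it $j$-box}. The Lipschitz constant of $g^{-1}$ is $\lesssim w^{-j}$. So by (a) and (b) there is $c\in(0,1)$ such that distinct $j$-boxes are at distance at least $cw^j$, and for distinct $f,f'\in\cF$,
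\begin{equation}\label{e:sep}
\dist\big(gf(X),\ g(T)\cup gf'(R)\big)\geq cw^j.
\end{equation}
In particular, a ball of radius comparable to $w^j$ meets boundedly many $j$-boxes. Applying (d) once in each generation, we also see that for $i\leq l$,
\begin{equation}\label{e:strip}
\begin{gathered}
\mbox{a horizontal strip of height at most $2h^l$ meets}\\
\mbox{at most $C_2^{l-i}$ of the $l$-boxes inside a given $i$-box.}
\end{gathered}
\end{equation}

\medskip\noindent{\it The continuum.}
We need an $s$-Ahlfors regular continuum in the unit square that contains the boundary of the square. To get one, fix $n\geq2$ with $4n-4<n^s$ and subdivide squares repeatedly into $n^2$ parts. At each stage keep either all the parts, or only the $4n-4$ along the boundary of each square, so that the number of squares at stage $k$ stays comparable to $n^{sk}$. We call any similar copy of the limit a {\it carpet}.

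Let $T_j$ be the union of the sets $g(T)$ over all compositions $g$ of $j$ maps, with $T_0=T$. Each segment of each $g(T)$ has length $\gtrsim w^j$. Fix a sufficiently small $\eta\leq c/4$, cut each such segment into pieces with lengths in $[\eta w^j/2,\eta w^j]$, and erect a carpet having each piece as a side. Let $T_j'\supseteq T_j$ be the union of these carpets. It lies within $\eta w^j$ of $T_j$, and a ball of radius comparable to $w^j$ meets boundedly many of its carpets. Let $Y$ be the set of points that belong to a $j$-box for every $j$, and set
\[
K_0=Y\cup\bigcup_{j\geq0}T_j'.
\]
Since $f(0,-1)\in T\cap f(T)$, the set $\bigcup_jT_j'$ is connected. Its closure is $K_0$, so $K_0$ is a continuum.

We check that $K_0$ is $s$-Ahlfors regular; it is enough to consider radii comparable to $w^i$, $i\geq0$. Let $z\in K_0$. If $z\in T_j'$ for some $j\leq i$, then its own carpet gives $\cH^s(K_0\cap B(z,w^i))\gtrsim w^{is}$. Otherwise $z$ is within $w^i$ of an $(i+1)$-box $gf(R)$. By (a), each point of this box has the same height as some point of $g(T)$, and is therefore within $2w^i$ of it. A carpet in $T_i'$ then gives $\cH^s(K_0\cap B(z,4w^i))\gtrsim w^{is}$.

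For the upper bound, let $B$ be a ball of radius $w^i$ and let $j\geq i$. Cover $2B$ by $\lesssim w^{i-j}$ horizontal strips of height $w^j$. A $j$-box meets such a strip in a set of diameter $\lesssim w^j$. By \eqref{e:strip}, we can thus cover $B\cap(Y\cup T_j')$ by $\lesssim(C_2/w)^{j-i}$ balls of radius $w^j$. By \eqref{e:w},
\[
(C_2/w)^{j-i}w^{js}\leq2^{i-j}w^{is}.
\]
It follows that $\cH^s(Y)=0$ and $\sum_{j\geq i}\cH^s(B\cap T_j')\lesssim w^{is}$. Each $j<i$ also contributes $\lesssim w^{is}$, and only boundedly many of these generations meet $B$. To see the latter, note that if $j'\geq j+2$, then $T_{j'}$ is covered by the sets $gf(R^+)$, where $g$ is a composition of $j$ maps and $f\in\cF$. So $\dist(T_j',T_{j'}')\geq cw^j/2$ by \eqref{e:sep} and the separation of the $j$-boxes. If both sets meet $B$, then $w^j\lesssim w^i$. This proves regularity.

\medskip\noindent{\it The visible parts.}
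Fix $a^{(0)}\in[-1,1]$ and choose $f_1,f_2,\dots\in\cF$ at random as follows. Given $a^{(j-1)}$, pick $f_j$ uniformly among the maps with $|a^{(j-1)}-a_{f_j}|\leq\kappa$, and set
\[
a^{(j)}=(a^{(j-1)}-a_{f_j})/\kappa\in[-1,1].
\]
Let $g_j=f_1\cdots f_j$, let $z\in Y$ be the point common to all the boxes $g_j(R)$, and let $\omega$ be the distribution of $z$.

By (a), $z\in g_j(R^+)$ for every $j$, and $g_j$ sends the direction $a^{(j)}$ to $a^{(0)}$. Hence the ray from $z$ in the direction $(a^{(0)},1)$ lies in $g_j(X)$ for every $j$. Any other point of $K_0$ is, for some $j\geq0$, within $\eta w^j$ of $g_j(T)$ or of a box $g_jf'(R)$ with $f'\neq f_{j+1}$. By \eqref{e:sep}, it is not on the ray. Thus $\omega$ is supported in the visible part of $K_0$ in this direction.

Let $B$ be a ball of radius $w^j$, and let $l\geq j$ be the largest integer with $h^l\geq w^j$. Then $h^l\lesssim w^j$ and $l-j\leq j\log\kappa/\log h$. By (c), each $l$-box has $\omega$-measure at most $(h/2)^l$. Therefore \eqref{e:strip} and \eqref{e:w} give
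\[
\omega(B)\lesssim C_2^{l-j}(h/2)^l\lesssim2^{j/2}\,2^{-j}w^j=w^{j(1+\gamma)},\qquad\gamma=\frac{\log2}{2\log(1/w)}.
\]
By the mass distribution principle, the visible part has dimension at least $1+\gamma$.

This takes care of a quarter of the circle of directions. Translate $K_0$ by $(0,10)$, and join its point $(0,9)$ to the origin by nine unit carpets erected along the vertical axis. Let $K$ be the union of the rotations of the resulting set by multiples of $\pi/2$. This is an $s$-Ahlfors regular continuum. The translated rays lie in $\{y\geq10\}$, while everything we have added lies in $\{y\leq9\}$, so they remain unobstructed. By symmetry, $\dim\Vis_\theta(K)\geq1+\gamma$ for every $\theta$, and Theorem II is proved.

\begin{proof}[Proof of Lemma \ref{l:posts}]
Start with $E=J_1=[-1/2,1/2]\times\{0\}$ and $I_1=[-1,1]$. It suffices to show that any configuration as in the lemma can be replaced by one whose faces have at least $5/4$ times the total length.

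Consider a face $J$ with its interval $I$. After a horizontal shear and a translation, $J=[0,b]\times\{0\}$ and $I=[-\kappa,\kappa]$ for some $\kappa>0$. Let $N$ be large and $p=b/N$. For $1\leq j\leq N-1$, add to $E$ the T-shaped post
\[
\big(\{jp\}\times[0,p/\kappa]\big)\cup\big([jp-p/4,\,jp+p/4]\times\{p/\kappa\}\big).
\]
The posts lie in $J\cup\Gamma(J,I)$. For each $1\leq j\leq N-2$, we take as new faces the middle nine tenths of three segments of length $p/2$:
\begin{itemize}
\item the top of the $j$th post, with direction $0$;
\item $[jp,\,jp+p/2]\times\{0\}$, with direction $\kappa/4$;
\item $[jp+p/2,\,(j+1)p]\times\{0\}$, with direction $-\kappa/4$.
\end{itemize}
Rays from the first face run above all the posts on $J$. Rays from the other two pass between the $j$th and $(j+1)$st posts, and leave through the gap between their tops with a margin of $p/40$. We can therefore assign to each new face a small interval about its direction so that its cone misses the posts on $J$ and is contained in $\Gamma(J,I)$. In particular, the cone misses the old set $E$.

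Do this for every face. The closure of $\Gamma(J,I)$ is at positive distance from the other old faces, so for large $N$ it misses the posts on them. The new set is connected, and for large $N$ it stays in $(-1,1)\times[0,1)$. The new faces are disjoint, and the total length has been multiplied by $\frac{9}{10}\cdot\frac32\,(1-2/N)$, which is at least $5/4$ once $N\geq27$.
\end{proof}

\end{document}
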